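\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}[1]{\left\|#1\right\|}

\title{An Upper Bound of $L^*+\frac{79}{64}D$ for the Ring Loading Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Ring Loading Problem}, each demand between two nodes of a cycle has to be sent along one of the two paths that join them, and the largest edge load is to be minimized. Let $L$ be the optimum, let $L^*$ be the optimum when demands may be split between the two paths, and let $D$ be the largest demand. The bound $L\le L^*+\frac32D$ of Schrijver, Seymour and Winkler was improved to $L^*+\frac{19}{14}D$ by Skutella, to $L^*+\frac{13}{10}D$ by D\"aubel, and to $L^*+\frac54D$ by Unda. We prove that $L\le L^*+\frac{79}{64}D<L^*+1.2344D$. The previous arguments stop at $\frac54$ because of demands close to $\frac12D$. We use these demands to define a winding number, and follow it around the ring.
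\end{abstract}

\section{Introduction}

An instance of the \emph{Ring Loading Problem} consists of an undirected cycle with nodes $1,\ldots,n$ and a demand $d_{i,j}\ge0$ for all $i<j$. An \emph{unsplittable routing} sends each demand entirely clockwise or entirely counter-clockwise, whereas a \emph{split routing} may divide it between the two directions. The \emph{load} of an edge is the total amount sent through it. We write $L$ and $L^*$ for the smallest possible maximum load of an unsplittable and of a split routing, respectively, and we put $D:=\max_{i<j}d_{i,j}$.

The problem goes back to the work of Cosares and Saniee~\cite{CS} on SONET rings. It is NP-hard~\cite{CS} and has a polynomial-time approximation scheme~\cite{Kh}, while $L^*$ is the value of a linear program. How large $L-L^*$ can be in terms of $D$ is still open.

Schrijver, Seymour and Winkler~\cite{SSW} proved $L\le L^*+\frac32D$. Skutella~\cite{Sk} lowered the constant to $\frac{19}{14}$, and D\"aubel~\cite{Da} lowered it to $\frac{13}{10}$. The best previous constant, $\frac54$, is due to Unda~\cite{Un}. In the other direction, Skutella~\cite{Sk} gave an instance with $L=L^*+\frac{11}{10}D$. Georgiev, G\'omez-Serrano, Tao and Wagner~\cite{GGTW} found a split routing that cannot be made unsplittable with a load increase below $1.119D$. According to~\cite{Un}, computational certificates reaching $\frac98D$ have since been reported. By a lemma of D\"aubel~\cite{Da}, such split routings yield instances with the same gap $L-L^*$.

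\paragraph{Our contributions}
We show that the optimal constant is smaller than $\frac54$.

\begin{theorem}\label{thm:main}
For every split routing of an instance of the \emph{Ring Loading Problem}, there is an unsplittable routing whose load on each edge is larger by at most $\frac{79}{64}D$. Consequently, $L\le L^*+\frac{79}{64}D$.
\end{theorem}

The proofs in~\cite{Sk,Da,Un} represent routings by patterns in a strip of width $D$, and splice two patterns that come close to each other. A demand of value $\frac12D$ allows two patterns to change places while staying at distance $\frac14D$, which is why these proofs do not get below $\frac54$.

We turn such \emph{medium} demands to our advantage. Two patterns that start about $\frac14D$ apart right after a medium demand have to stay apart, since otherwise they produce a good routing. We arrange such patterns in an odd cycle and show that its winding number remains positive, even across further medium demands. On the other hand, a passage through all demands reflects the strip, and hence reverses the winding number.

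Theorem~\ref{thm:main} can also be stated for the constant $\beta$ of Schrijver et al.~\cite{SSW}. This is the least number such that, for all non-negative $u_k,v_k$ with $u_k+v_k\le1$, one can choose $z_k\in\{v_k,-u_k\}$ for which the quantity~\eqref{eq:perf} below is at most $\beta$. We obtain $\beta\le\frac{79}{64}$. We do not determine $\beta$.

\paragraph{Further Related Work}
Rounding on rings is an ingredient of the results on unsplittable multicommodity flows in outerplanar graphs by Alem\'an-Espinosa and Kumar~\cite{AK} and by Alem\'an Espinosa and Schlomberg~\cite{AS}. Swamy, Traub, Vargas Koch and Zenklusen~\cite{STVZ} study versions of the problem with costs and non-uniform capacities.

\paragraph{Outline}
Section~\ref{sec:prel} recalls the reduction to patterns and collects the tools that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}, and Section~\ref{sec:concl} discusses what remains open.

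\section{Preliminaries}\label{sec:prel}

We use the following reduction from~\cite{SSW}; see also~\cite[Section~2]{Da}. Any split routing can be changed, without increasing a load, so that the demands which are actually split cross pairwise. Let these demands, in their order along the ring, be $d_k=u_k+v_k\le D$ for $k=1,\ldots,m$, where $u_k>0$ is sent clockwise and $v_k>0$ counter-clockwise. The ways of making them unsplittable correspond to the vectors $z$ with $z_k\in\{v_k,-u_k\}$. The largest increase of an edge load is the \emph{additive performance}
\begin{equation}\label{eq:perf}
\max_{1\le k\le m}\Bigl|\sum_{i=1}^kz_i-\sum_{i=k+1}^mz_i\Bigr|.
\end{equation}
We may assume $m\ge1$, and we scale so that $\max_kd_k=64$. It suffices to find a vector $z$ of additive performance at most $79$.

We extend the data to all $k\in\ZZ$ by $(u_{k+m},v_{k+m}):=(v_k,u_k)$, and we put $h_k:=64-d_k$. A \emph{position} is a number $x\in[0,64]$, and its reflection is $\bar x:=64-x$. We write $(t,x)$ for the position $x$ at time $t\in\ZZ$.

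A \emph{walk} moves through positions as follows. In \emph{step} $k$, which leads from time $k-1$ to time $k$, it moves \emph{up} by $v_k$ or \emph{down} by $u_k$. At every time, including its first and last, it may also \emph{jump} to other positions. Its \emph{cost} is the total length of its jumps. A \emph{pattern} is a walk without jumps, and $P(t)$ is the position of the pattern $P$ at time $t$. Since $d_k\le64$, every pattern can be extended forwards and backwards. Reflecting a walk and delaying it by $m$ gives a walk again.

The first lemma extends Skutella's splicing of patterns~\cite{Sk} to any number of jumps.

\begin{lemma}\label{lem:close}
If there is a walk of cost $c$ from $(t,x)$ to $(t+m,\bar x)$, then some $z$ has additive performance at most $64+c$.
\end{lemma}

\begin{proof}
For $t\le k\le t+m$, let $q_k$ be the position at time $k$ before any jump, and let $j_k$ be the signed sum of the jumps at time $k$. Put
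\[
p(k):=q_k-\tfrac12\sum_{l<k}j_l+\tfrac12\sum_{l\ge k}j_l .
\]
Then $p(t)+p(t+m)=64$, so $p$ extends to $\ZZ$ by $p(k+m):=64-p(k)$. For all $k$ we have $z_k:=p(k)-p(k-1)\in\{v_k,-u_k\}$ and $-\frac c2\le p(k)\le64+\frac c2$. The $k$-th term of~\eqref{eq:perf} equals $|2p(k)-64|\le64+c$.
\end{proof}

A \emph{rule} is a choice of thresholds $c_k\in[u_k,64-v_k]$. A pattern $P$ follows the rule if it moves up in step $k$ exactly when $P(k-1)\le c_k$. The \emph{greedy} rule of~\cite{SSW,Sk} takes the midpoints $c_k=u_k+\frac12h_k$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[(a)]
\item Two positions at distance $\lambda$ at time $k-1$ can be \emph{merged}, that is, led to a common position in $[v_k,64-u_k]$ at time $k$, at total cost $|\lambda-d_k|$.
\item Suppose that two patterns follow the same rule and always have distance more than $s$. If their distance is less than $64-s$ at the start, then it is always less than $64-s$.
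\item If a greedy pattern ends in $(t,y)$ and contains a down move, then a walk of cost at most $y$ leads from its start to $(t,64)$. If it contains an up move, then a walk of cost at most $\bar y$ leads from its start to $(t,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the positions be $x\le x'$. Since $x\ge0$ and $x'-d_k\le h_k$, some $\xi\in[0,h_k]$ lies between $x$ and $x'-d_k$. Jump from $x$ to $\xi$ and move up, and jump from $x'$ to $\xi+d_k$ and move down.

(b) A step changes a distance $\lambda$ into $\lambda$, $\lambda-d_k$ or $d_k-\lambda$, and $d_k-\lambda<64-s$.

(c) By symmetry it suffices to prove the first statement. Let the last down move be in step $l$. It ends above $\frac12h_l$, so $y\ge\frac12h_l$. Replace it by an up move. If $y+d_l\le64$, finish with a jump to $64$. Otherwise, whenever an up move would end above $64$, first jump down by the excess. In both cases the walk ends in $64$ and has cost $|y-h_l|\le y$.
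\end{proof}

When applying (c), we use that $P$ contains a down move whenever $Q-P$ increases for some other pattern $Q$.

Next we record how two patterns lie relative to each other. Call step $k$ \emph{large} if $d_k>32$. Fix an initial time $j$, and let $\ell_P(t)$ be the number of large steps $k$ with $j<k\le t$ in which $P$ moves down. The \emph{index} of two patterns is
\[
I_t(P,Q):=\sgn\bigl(P(t)-Q(t)\bigr)+2\bigl(\ell_P(t)-\ell_Q(t)\bigr).
\]
Step $k$ is \emph{$\sigma$-tame} if $\min\{d_k,h_k\}\le2\sigma$. The number $\ell_P$ is the sheet in Unda's lifting of patterns~\cite{Un}. The following lemma is a variant of his non-crossing lemmas, which in turn refine Skutella's lemma on cyclic orders~\cite{Sk}.

\begin{lemma}\label{lem:index}
Let $\sigma>0$, let the steps $j+1,\ldots,t$ be $\sigma$-tame, and let $Q_1,Q_2$ be greedy patterns from time $j$ to time $t$.
\begin{enumerate}[(a)]
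\item If the distance of $Q_1$ and $Q_2$ is always more than $\sigma$, and less than $64-\sigma$ at time $j$, then $I_j(Q_1,Q_2)=I_t(Q_1,Q_2)$.
\item If all patterns from time $j$ to $(t,x)$ keep distance more than $\sigma$ from $Q_1$ and $Q_2$, then one such pattern $X$ satisfies $I_j(X,Q_i)=I_t(X,Q_i)$ for both $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one step $k$ and two patterns, at least one of them greedy, whose distances $\lambda$ before and $\lambda'$ after the step exceed $\sigma$. If they move in the same direction, their index does not change. The same holds if the step is not large, because a change of order would require $\lambda+\lambda'=d_k\le2\sigma$.

So let the step be large and let the patterns move in opposite directions. If the lower one moved down, both would start in $[u_k,64-v_k]$ on the same side of its midpoint, and then $\lambda\le\frac12h_k\le\sigma$. Hence the lower one moves up. If $\lambda<d_k$, the order is reversed and the index does not change. The index can therefore change only if $\lambda=d_k+\lambda'>64-\sigma$. In that case both patterns end in $[v_k,64-u_k]$, and the one that moved up is still the lower one.

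In (a), this case is excluded by Lemma~\ref{lem:basic}(b). In (b), we construct $X$ backwards. If one predecessor of $X(k)$ changes an index, then $X(k)\in[v_k,64-u_k]$, so $X(k)$ has a second predecessor. If both predecessors changed an index, then $Q_1(k)$ and $Q_2(k)$ would lie in $[v_k,64-u_k]$ on opposite sides of $X(k)$. This is impossible, as the interval has length $h_k\le2\sigma$.
\end{proof}

Finally, we need winding numbers on the circle $\RR/34\ZZ$. Let $\dist{x}$ be the distance from $x$ to $34\ZZ$. For $\dist{x-y}>0$, let $\theta(x,y)\in(-17,17)$ be congruent to $y-x-17$ modulo $34$. Then $\theta(y,x)=-\theta(x,y)$ and $|\theta(x,y)|=17-\dist{x-y}$. The \emph{winding number} of a cyclic sequence $x=(x_i)$ with all $\dist{x_i-x_{i+1}}>0$ is
\[
\Theta(x):=\frac1{17}\sum_i\theta(x_i,x_{i+1}).
\]
Rotating the circle preserves $\Theta$, and reflecting it changes the sign of $\Theta$.

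\begin{observation}\label{obs:wind}\leavevmode
\begin{enumerate}[(a)]
\item If all $x_i$ lie in an interval of length $34$, then $\Theta(x)=\sum_i\sgn(x_i-x_{i+1})$.
\item If $\dist{x_i-y_i}+\dist{x_{i+1}-y_{i+1}}<\dist{x_i-x_{i+1}}$ for all $i$, then $\Theta(y)=\Theta(x)$.
\item If $x$ has four terms and $\sum_i\dist{x_i-x_{i+1}}>34$, then $\Theta(x)=0$.
\end{enumerate}
\end{observation}

\begin{proof}
In (a) we have $\theta(x_i,x_{i+1})=x_{i+1}-x_i+17\sgn(x_i-x_{i+1})$. In (b), each term changes by the difference of two consecutive displacements, and these changes cancel. In (c), the sum of the four terms is a multiple of $34$ of absolute value less than $34$.
\end{proof}

\section{Improved Upper Bound}\label{sec:upper}

Throughout this section we suppose, for a contradiction, that every $z$ has additive performance more than $79$. There are only finitely many $z$, so Lemma~\ref{lem:close} gives an $\varepsilon\in(0,1)$ such that
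\begin{equation}\label{eq:star}
\text{every walk from a point $(t,x)$ to $(t+m,\bar x)$ has cost more than $15+\varepsilon$.}
\end{equation}
Step $k$ is \emph{medium} if $30<d_k<34$. All other steps are $15$-tame.

In Section~\ref{sec:two} we find two medium steps that cut the ring into two parts. In Sections~\ref{sec:sep} and~\ref{sec:cycle} we show that each part preserves the sign of a winding number. Section~\ref{sec:proof} joins the two parts.

\subsection{Two Medium Steps}\label{sec:two}

For integers $A\le B$, the interval $[A,B)$ is \emph{long} if both $\sum_{A\le k<B}u_k$ and $\sum_{A\le k<B}v_k$ exceed $15$. Otherwise it is \emph{short}.

\begin{lemma}\label{lem:two}
There are medium steps $A<B<A+m$ such that $[A,B)$ and $[B,A+m)$ are long.
\end{lemma}

\begin{proof}
We first claim that there are no integers $A\le B<A+m$ with the following properties: $[A,B)$ is short, no step strictly between $B$ and $A+m$ is medium, and either $B$ is medium or $A=B$ and $d_B=64$.

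Suppose there are. By symmetry, let $w:=\sum_{A\le k<B}v_k\le15$. Write $u,v,d$ for $u_B,v_B,d_B$, and put $T:=A+m-1$. Let $P_a$ be the greedy pattern from $(B,a)$ to time $T$, and put $b(a):=64-P_a(T)$ and $\ell(a):=\ell_{P_a}(T)$, counted from time $B$. Define
\begin{align*}
b_1(a)&:=a-v-w&&\text{for }a\in J_1:=[v+w,64],\\
b_2(a)&:=a+u-w&&\text{for }a\in J_2:=[\max\{0,w-u\},64-u].
\end{align*}
For $a\in J_i$, a pattern leads from $(A-1,b_i(a))$ to $(B,a)$. It moves up before step $B$, and in step $B$ it moves up if $i=1$ and down if $i=2$. Its reflection leads from $(T,64-b_i(a))$ to $(B+m,\bar a)$. By~\eqref{eq:star}, every pattern from time $B$ to $(T,64-b_i(a))$ therefore keeps distance more than $15$ from $P_{a'}$ whenever $|a-a'|\le\varepsilon$.

Let $a,a'\in J_i$ with $|a-a'|\le\varepsilon$. Apply Lemma~\ref{lem:index}(b) with $\sigma=15$ to $P_a$, $P_{a'}$ and the point $(T,64-b_i(a))$. The resulting pattern has the same index with $P_a$ and with $P_{a'}$ at time $B$, hence also at time $T$. As $b_i(a)-b(a')$ and $b_i(a')-b(a')$ have the same sign, it follows that
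\[
N_i(a):=2\ell(a)+\sgn\bigl(b_i(a)-b(a)\bigr)
\]
takes the same value at $a$ and $a'$. Thus $N_i$ is constant on $J_i$.

Now fix $a:=v+w$, which lies in $J_1\cap J_2$, and put $b:=b(a)$. Since $b_1(a)=0$ and $b_2(a)=d$, we have $b>15$ and $|b-d|>15$.

Suppose that $b>64-w$. Then $w>0$, step $B$ is medium, and $P_a(T)<15$. If $P_a$ contains a down move, Lemma~\ref{lem:basic}(c) leads from $(B,a)$ to $(T,64)=(T,64-b_1(a))$ at cost less than $15$, contrary to~\eqref{eq:star}. If it contains none, then $\sum_{A\le k<A+m}v_k<15+34+15$. In that case some $z$ has $\sum_k|z_k|<64$, which bounds its additive performance and is again a contradiction.

Hence $b\le64-w$, so $b=b_i(a')$ for some $i$ and some $a'\in J_i$. If $b>d$, we can take $i=2$. If $b<d$, then $15<b<d-15$. In both cases $|a'-a|=|b-b_i(a)|<49$. The pattern $P_a$ ends in $(T,64-b_i(a'))$, so it keeps distance more than $15$ from $P_{a'}$. By Lemma~\ref{lem:index}(a),
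\[
N_i(a')-2\ell(a)=I_T(P_{a'},P_a)=\sgn(a'-a).
\]
But $N_i(a)-2\ell(a)=\sgn(b_i(a)-b_i(a'))=\sgn(a-a')$, and $a\ne a'$. This contradicts the constancy of $N_i$ and proves the claim.

The claim with $A=B$ and $d_B=64$ shows that medium steps exist. Let $B<A+m$ be two consecutive medium steps. If $[B,A+m)$ is long, then we are done, because $[A,B)$ is long by the claim.

So suppose that all intervals between consecutive medium steps are short. Fix a medium step $A$, and let $B>A$ be the first medium step for which $[A,B)$ is long. Then $[A,B)$ is a union of two short intervals. Unless $A$ and $B$ are as required, $[A,A+m)$ is covered by three short intervals. Then some $z$ has $\sum_k|z_k|\le45$, a contradiction.
\end{proof}

\subsection{Separated Patterns}\label{sec:sep}

Step $k$ is \emph{major} if $20<d_k<44$. All other steps are $10$-tame. The \emph{standard} rule is greedy in the steps that are not major. In a major step, its threshold $c_k$ is the point of $[u_k,64-v_k]$ closest to $32$. Two positions that make the same standard move in a major step are therefore at distance at most $\max\{32,d_k\}$.

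\begin{lemma}\label{lem:major}
Let $s\in\RR$. Suppose that two positions before a major step $k$ have a distance $\lambda$ with $s<\lambda<64-s$ and $|\lambda-d_k|>s$. Then their distance $\lambda'$ after the standard move satisfies
\[
s<\lambda'<\max\{d_k,h_k\}-s .
\]
In particular, $\lambda'\le44$ for any two positions.
\end{lemma}

\begin{proof}
If the moves differ, then $\lambda'=|\lambda-d_k|$, and we have $d_k-\lambda<d_k-s$ and $\lambda-d_k<h_k-s$. If the moves agree, then $\lambda'=\lambda$. For $\lambda\le d_k$ we get $\lambda<d_k-s$. For $\lambda>d_k$ we get $d_k+s<\lambda\le32$, so $\lambda\le64-\lambda<h_k-s$. The last statement follows because the assumptions hold for every $s<0$.
\end{proof}

For a medium step $M$, put
\[
K_M:=\bigl\{a\in[0,64]:\ \bigl|a-32-\tfrac12(v_M-u_M)\bigr|\le17\bigr\},
\]
and let $W_M$ be the subinterval of $[0,64]$ of length $34$ that contains $K_M$. As $|v_M-u_M|<34$, the set $W_M\setminus K_M$ is empty or an interval of length less than $2$.

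Every standard move in step $M$ ends in $W_M$. Indeed, if $c_M=32$, it ends within $\frac12\max\{d_M,h_M\}<17$ of $32+\frac12(v_M-u_M)$. If $c_M=u_M>32$, it ends in $[0,34]=W_M$, and the remaining case is symmetric.

The next lemma says that $W_M$ behaves like a circle of length $34$. It develops Skutella's idea of closing a pattern with a medium demand~\cite{Sk}.

\begin{lemma}\label{lem:circle}
Let $M$ be medium, $t<M$ and $r>0$, and let the position $x$ satisfy
\[
x+\sum_{t<k<M}v_k>r\qquad\text{and}\qquad x-\sum_{t<k<M}u_k<64-r .
\]
Let $g\in W_M$ be the end of the pattern from $(t,x)$ that is greedy until time $M-1$ and standard in step $M$. If $a\in K_M$ and $\dist{g-a}\le r$, then a walk of cost at most $\dist{g-a}$ leads from $(t,x)$ to $(M,a)$.
\end{lemma}

\begin{proof}
If $\dist{g-a}=|g-a|$, we jump from $g$ to $a$. So let $\dist{g-a}=34-|g-a|$. We omit the subscript $M$. By symmetry, the last move is an up move, from $b\le c$ to $g=b+v$.

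\emph{Case a)} Let $a<g$. We move down instead and then jump to $a$. If $b\le u$, we first jump to $u$, and the total cost is $u-b+a=d-(g-a)\le34-(g-a)$. If $b>u$, then $b\le c\le32$, so $g-a\le17+\frac d2$. The cost is then $|g-a-d|\le34-(g-a)$.

\emph{Case b)} Let $a>g$. Then $\dist{g-a}=b+e$, where $e:=34+v-a\ge\frac d2-15>0$. Hence $b<r$, so the pattern contains a down move before step $M$. By Lemma~\ref{lem:basic}(c), we can reach $(M-1,64)$ at cost at most $b$. From there we move down and jump to $a$. This jump has length $|a-64+u|=|d-30-e|\le e$.
\end{proof}

From now on, fix $A$ and $B$ as in Lemma~\ref{lem:two}. Call $(t,x)$ \emph{early} if $A\le t<B$, or if $t=B$ and $x\in[v_B,64-u_B]$. Since $[B,A+m)$ is long, Lemma~\ref{lem:circle} applies to every early point, with $M=A+m$ and $r=15$. The intervals $K_M$ and $W_M$ are the reflections of $K_A$ and $W_A$. We call $f:=\bar g\in W_A$ the \emph{return} of the early point.

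By~\eqref{eq:star} and Lemma~\ref{lem:circle}, the cost $c$ of a walk from $(A,a)$ to an early point with return $f$ satisfies
\begin{equation}\label{eq:return}
c>15-\dist{f-a}\qquad\text{if $a\in K_A$ or $a=f$.}
\end{equation}
The three distances between three points of the circle sum to at most $34$. So if two walks of costs $c$ and $c'$ lead from $(A,a)$ and $(A,a')$ to the same early point, then
\begin{equation}\label{eq:sep}
c+c'>s(a,a'):=\begin{cases}
\dist{a-a'}-4&\text{if $a,a'\in K_A$,}\\
\dist{a-a'}-8&\text{if one of $a,a'$ is in $K_A$ and the other in $W_A\setminus K_A$.}
\end{cases}
\end{equation}
The second case follows from the first by starting one walk with a jump of length less than $2$ from a point of $K_A$.

A \emph{checkpoint} is a time $t\in[A,B]$ such that step $t$ is major. Both $A$ and $B$ are checkpoints. By Lemma~\ref{lem:major}, any two standard patterns that start in $W_A$ at time $A$ have distance at most $44$ at every checkpoint.

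\begin{lemma}\label{lem:sep}
Let $a,a'$ and $s=s(a,a')$ be as in~\eqref{eq:sep}, and let $\lambda_t$ be the distance at time $t$ of the standard patterns from $(A,a)$ and $(A,a')$. Then $s<\lambda_t<64-s$ for $A\le t\le B$, and $|\lambda_t-d_{t+1}|>s$ for $A\le t<B$. Moreover, $\lambda_t<44-s$ at every checkpoint, and $\lambda_B<34-s$.
\end{lemma}

\begin{proof}
For $t<B$, one pattern can jump to the other, or the two can be merged by Lemma~\ref{lem:basic}(a). So~\eqref{eq:sep} gives $\lambda_t>s$ and $|\lambda_t-d_{t+1}|>s$. Also $\lambda_A\le34-\dist{a-a'}<34-s$. The remaining bounds follow from Lemmas~\ref{lem:basic}(b) and~\ref{lem:major}.
\end{proof}

\subsection{An Odd Cycle of Patterns}\label{sec:cycle}

Choose $\rho\in(0,1)$ such that $K_A$ and $K_B$ have length at least $34-2\rho$. Let $N$ be an odd integer so large that $\nu:=17/N<(1-\rho)/10$. For $i\in\ZZ/N\ZZ$ put
\[
\alpha_i:=i(17+\nu)\in\RR/34\ZZ .
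\]
These are $N$ equally spaced points with $\alpha_{i+2}=\alpha_i+2\nu$, and $\Theta(\alpha)=1$. Such odd cycles of nearly antipodal points are familiar from discrete forms of the Borsuk--Ulam theorem.

Let $a_i\in K_A$ be a point closest to $\alpha_i$ on the circle, so that $\dist{a_i-\alpha_i}\le\rho$. We say that $i$ is \emph{moved} if $\dist{a_i-\alpha_i}>0$. The points $\alpha_i$ with moved $i$ lie in an arc of length less than $2$. Hence
\[
\dist{a_i-a_{i+1}}\ge17-\nu-\rho>16,\qquad s(a_i,a_{i+1})>12,\qquad\Theta(a)=1 .
\]

Let $P_i$ be the standard pattern from $(A,a_i)$ to time $B$. We call $P_i$ and $P_{i+1}$ \emph{neighbours}. We say that $i$ is \emph{turning} at time $j$ if $P_i(j)$ lies between $P_{i-1}(j)$ and $P_{i+1}(j)$.

\begin{lemma}\label{lem:turn}
For every checkpoint $j$ there is an $l$ such that none of $l+1,l+3,\ldots,l+N-2$ is turning at time $j$.
\end{lemma}

\begin{proof}
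A closed half circle contains $(N-1)/2$ consecutive points $\alpha_{l+1},\alpha_{l+3},\ldots,\alpha_{l+N-2}$. So it suffices to show that the points $\alpha_i$ with turning $i$ lie in an open half circle. If they do not, there are three of them, $\alpha_{i_1},\alpha_{i_2},\alpha_{i_3}$, whose three distances sum to $34$.

Let $P_{p_r}$ be the lower neighbour of $P_{i_r}$ at time $j$. We number the three in increasing order of $P_{p_r}(j)$, and we let $P_q$ be the upper neighbour of $P_{i_3}$. Then
\[
P_{p_1}(j)\le P_{p_2}(j)\le P_{p_3}(j)<P_{i_3}(j)<P_q(j)\le P_{p_1}(j)+44 .
\]
The five gaps in this chain sum to $44$. They belong to the pairs $(p,p')$ of consecutive terms of the cyclic sequence $p_1,p_2,p_3,i_3,q$. Since $\alpha_{i\pm1}$ is at distance $\nu$ from $\alpha_i+17$, the five distances $\dist{\alpha_p-\alpha_{p'}}$ sum to at least $(34-6\nu)+2(17-\nu)=68-8\nu$.

If neither $p$ nor $p'$ is moved, their gap is at least $\dist{\alpha_p-\alpha_{p'}}-4$, by Lemma~\ref{lem:sep}. If both are moved, the same bound holds because it is negative. If exactly one is moved, Lemma~\ref{lem:sep} gives this bound minus $\rho$. The last case occurs for an even number of the five pairs, hence for at most four. Summing up, we get
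\[
44\ge68-8\nu-20-4\rho>44,
\]
a contradiction.
\end{proof}

The following lemma is the main step of the proof.

\begin{lemma}\label{lem:positive}
The positions $y_i:=P_i(B)\in W_B$ satisfy $\dist{y_i-y_{i+1}}>12$ and $\Theta(y)>0$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:sep}. Put
\[
S(t):=\sum_i\sgn\bigl(P_i(t)-P_{i+1}(t)\bigr).
\]
By Observation~\ref{obs:wind}(a), $S(A)=1$ and $S(B)=\Theta(y)$. Let $j<k$ be consecutive checkpoints with $S(j)>0$. We show that $S(k)>0$.

The steps $j+1,\ldots,k-1$ are $10$-tame, and standard patterns are greedy in them. We count indices from time $j$ and use Lemma~\ref{lem:index} with $\sigma=10$. By its part (a), neighbours have the same index at times $j$ and $k-1$. Summing over all pairs of neighbours gives $S(k-1)=S(j)$.

Write $d:=d_k$. Call two neighbours \emph{wide} if their distance at time $k-1$ exceeds $d$. By Lemma~\ref{lem:sep} it then exceeds $d+12>\max\{32,d\}$, so they move in opposite directions in step $k$. The pairs of neighbours that move in opposite directions contribute $0$ to $S(k-1)$, because the cyclic sequence $(P_i(k-1))$ passes the threshold equally often in both directions. Among these pairs, the wide ones keep their order and the others reverse it. Therefore
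\begin{equation}\label{eq:wide}
S(k)=S(k-1)+2\sum_{P_i,P_{i+1}\text{ wide}}\sgn\bigl(P_i(k-1)-P_{i+1}(k-1)\bigr).
\end{equation}

\paragraph{Case a)} Let $20<d\le34$. For neighbours $P,Q$ put
\[
\omega(P,Q):=\mu\sgn\bigl(P(k-1)-Q(k-1)\bigr)+4\bigl(\ell_P(k-1)-\ell_Q(k-1)\bigr),
\]
where $\mu=3$ if they are wide and $\mu=1$ otherwise. By~\eqref{eq:wide}, $S(k)=\sum_i\omega(P_i,P_{i+1})$.

Suppose that $i$ is not turning at time $j$. Write $R:=P_i$, and let $Q_1,Q_2$ be its neighbours. We claim that $\omega(R,Q_1)=\omega(R,Q_2)$.

Assume first that $R(k-1)\le32$, and put $x:=\min\{R(k-1)+d,64\}$. The positions $R(k-1)$ and $x$ can be merged at an early point at cost at most $2$. By~\eqref{eq:sep}, every pattern from time $j$ to $(k-1,x)$ therefore keeps distance more than $10$ from $Q_1$ and $Q_2$. Let $X$ be the pattern given by Lemma~\ref{lem:index}(b).

At time $j$, the pattern $R$ is not between $Q_1$ and $Q_2$. Neither is $X$: otherwise one neighbour would be at distance more than $12+10+10$ from $R$, whereas Lemma~\ref{lem:sep} bounds this distance by $44-12$. Thus $I_t(R,Q_1)=I_t(R,Q_2)$ and $I_t(X,Q_1)=I_t(X,Q_2)$ hold for $t=j$, and hence for $t=k-1$.

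Since $R(k-1)<d+12$, the pattern $R$ and its neighbour $Q$ are wide if and only if $Q(k-1)>x$. This gives
\[
\omega(R,Q)=I_{k-1}(R,Q)+I_{k-1}(X,Q)+2\bigl(\ell_R(k-1)-\ell_X(k-1)\bigr)-1,
\]
and the claim follows. If $R(k-1)>32$, the same argument works with $x:=\max\{R(k-1)-d,0\}$ and with $+1$ in place of the final $-1$.

Take $l$ from Lemma~\ref{lem:turn}. In the sums for $S(j)$ and for $S(k)$, the two terms that contain $P_i$ cancel for $i=l+1,l+3,\ldots,l+N-2$. So
\[
S(j)=I_j(P_{l-1},P_l)=I_{k-1}(P_{l-1},P_l)\qquad\text{and}\qquad S(k)=\omega(P_{l-1},P_l).
\]
As $S(j)>0$, this index is $1$. Hence at time $k-1$ either $\ell_{P_{l-1}}=\ell_{P_l}$ and $P_{l-1}$ is above $P_l$, or $\ell_{P_{l-1}}=\ell_{P_l}+1$. In both cases $S(k)\ge1$.

\paragraph{Case b)} Let $34<d<44$. By~\eqref{eq:wide}, it suffices to show that no neighbours are wide. Suppose that $P$ and $P'$ are neighbours with $x:=P(k-1)+d<P'(k-1)$.

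The positions $P(k-1)$ and $x$ can be merged at an early point at no cost. Let $f$ be the return of this point, and let $F$ be the standard pattern from $(A,f)$. By~\eqref{eq:return}, we have $\dist{f-P(A)}>15$, and $F$ keeps distance more than $15$ from $P$ until time $k-1$. Likewise, every pattern from time $j$ to $(k-1,x)$ keeps distance more than $15$ from $F$. By~\eqref{eq:sep}, it also keeps distance more than $12$ from $P'$.

We first locate $F(k-1)$. By Lemma~\ref{lem:basic}(b), the distance of $F$ and $P$ stays below $49<d+15$ until time $k-1$. Hence $F(k-1)<x$. Suppose that $F(k-1)<P(k-1)$, so that $x-F(k-1)>d+15>49$. Then $P'-F$ has grown from at most $44$ at time $j$ to more than $49$, so $F$ has made a down move since time $j$. By Lemma~\ref{lem:basic}(c), a walk leads from $(A,f)$ to $(k-1,x)$ at cost at most $F(k-1)+64-x<15$, contrary to~\eqref{eq:return}. Therefore
\[
P(k-1)<F(k-1)<x<P'(k-1).
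\]

Let $X$ be the pattern to $(k-1,x)$ that Lemma~\ref{lem:index}(b) gives for $F$ and $P'$. In the expression
\[
I_t(P,F)-I_t(P,P')-I_t(X,F)+I_t(X,P')
\]
all terms $\ell$ cancel. Its value is $-2$ for $t=k-1$, and by Lemma~\ref{lem:index} also for $t=j$. So exactly one of $P(j)$ and $X(j)$ lies between $F(j)$ and $P'(j)$.

If it were $X(j)$, then one of $F(j)$ and $P'(j)$ would be at distance more than $12+12+15=39$ from $P(j)$. But $s(P(A),f)>7$ and $s(P(A),P'(A))>12$, so both distances are less than $37$ by Lemma~\ref{lem:sep}. Hence $P(j)$ lies between $F(j)$ and $P'(j)$.

The symmetric argument, with $P'(k-1)-d$ in place of $x$, gives a return $f'$ with $\dist{f'-P'(A)}>15$ and a standard pattern $F'$ from $(A,f')$. At time $j$, this pattern is at distance more than $15$ from $P'$, and $P'$ lies between $P$ and $F'$. Consequently,
\[
|F(j)-F'(j)|>15+12+15=42 .
\]
On the other hand, $f$ and $f'$ are at distance less than $2$ from the antipodes of $P(A)$ and $P'(A)$, so $\dist{f-f'}>12$. Thus at most one of them lies outside $K_A$, and $s(f,f')>4$. Lemma~\ref{lem:sep} gives $|F(j)-F'(j)|<40$, a contradiction.
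\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M:=A+m$. The pair $B,M$ also satisfies Lemma~\ref{lem:two}, so Sections~\ref{sec:sep} and~\ref{sec:cycle} apply to it in place of $A,B$. We obtain points $a'_i\in K_B$ closest to $\alpha_i$ and standard patterns $P'_i$ from $(B,a'_i)$ to time $M$. By Lemma~\ref{lem:positive}, the sequence $(P'_i(M))$ has positive winding number.

\emph{Passing to greedy patterns.} Let $G_i$ be the pattern from $(B,a'_i)$ that is greedy until time $M-1$ and standard in step $M$, and put $g_i:=G_i(M)$. We claim that
\begin{equation}\label{eq:mixed}
\dist{g_i-Q(M)}>s:=\dist{a'_i-a'_l}-4\qquad\text{for all $i,l$ and }Q\in\{G_l,P'_l\}.
\end{equation}
By~\eqref{eq:sep}, the distance $\lambda$ of $G_i$ and $Q$ at time $M-1$ satisfies $\lambda>s$ and $|\lambda-d_M|>s$. Suppose that $\lambda\ge64-s$, where by symmetry $G_i$ is the lower pattern. As $s\le13$, the difference $Q-G_i$ has grown since time $B$, so $G_i$ has made a down move. By Lemma~\ref{lem:basic}(c), a walk leads from $(B,a'_i)$ to $(M-1,Q(M-1))$ at cost at most $64-\lambda\le s$, contrary to~\eqref{eq:sep}. So $\lambda<64-s$, and Lemma~\ref{lem:major} gives~\eqref{eq:mixed}.

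Now replace the terms $P'_i(M)$ by $g_i$, one at a time. Both the old and the new term have distance more than $12$ on the circle from the two adjacent terms. By Observation~\ref{obs:wind}(c), the winding number does not change. Hence $\Theta(g)>0$.

\emph{Shortcuts in the cycle.} Let $n$ be odd with $0<n\nu\le7$. Then $\dist{\alpha_i-\alpha_{i+n}}=17-n\nu\ge10$, and at most one of $i$ and $i+n$ is moved. So~\eqref{eq:mixed} gives $\dist{g_i-g_{i+n}}>5$. It follows by induction on $n$ that
\begin{equation}\label{eq:short}
\theta(g_i,g_{i+n})=\sum_{r=i}^{i+n-1}\theta(g_r,g_{r+1}).
\end{equation}
Indeed, for $n\ge3$, Observation~\ref{obs:wind}(c) applies to $g_i,g_{i+n-2},g_{i+n-1},g_{i+n}$, whose four consecutive distances sum to more than $5+12+12+5=34$.

\emph{Joining the two parts.} Let $y_i=P_i(B)$ as in Lemma~\ref{lem:positive}. For each $i$, choose an $l_i$ that is not moved with respect to $K_B$ and minimizes $e_i:=|a'_{l_i}-y_i|$. Then $e_i\le2\nu$ if $y_i\in K_B$, and $e_i\le2\rho+2\nu$ otherwise. At most one of $y_i$ and $y_{i+1}$ lies outside $K_B$, so $e_i+e_{i+1}<2$.

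Consecutive terms of the cyclic sequence $(\alpha_{l_i})$ therefore have distance more than $10$. By Observation~\ref{obs:wind}(b), its winding number is $\Theta(y)$. Let $n_i\in(-N,N)$ be the odd integer congruent to $l_{i+1}-l_i$ modulo $N$. Then $\theta(\alpha_{l_i},\alpha_{l_{i+1}})=n_i\nu$. Hence $|n_i|\nu<7$ and $\sum_in_i=N\Theta(y)$.

By~\eqref{eq:short}, the term $\theta(g_{l_i},g_{l_{i+1}})$ is the sum of $\theta$ along $|n_i|$ consecutive pairs of the cycle $g$, taken forwards if $n_i>0$ and backwards otherwise. Together these pieces run $\Theta(y)$ times around the cycle. So the sequence $(g_{l_i})$ has winding number $\Theta(y)\Theta(g)>0$. Its reflection $f_i:=64-g_{l_i}$ thus satisfies
\[
\Theta(f)<0 .
\]

We compute $\Theta(f)$ in a second way. Every point of $K_B$ lies in $(v_B-2,\,66-u_B)$, and $[B,M)$ is long. So Lemma~\ref{lem:circle} applies to $(B,a'_{l_i})$ with $r=13$. Suppose that $\dist{f_i-a_i}\le13$. Then we can follow $P_i$ from $(A,a_i)$ to time $B$, jump by $e_i<2$ to $a'_{l_i}$, and continue to $(A+m,\bar a_i)$ at cost at most $13$. This contradicts~\eqref{eq:star}.

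Hence each $f_i$ is at distance less than $4$ from the antipode $a_i+17$. Since $\dist{a_i-a_{i+1}}>16$, Observation~\ref{obs:wind}(b) gives $\Theta(f)=\Theta(a)=1$. This contradiction shows that some $z$ has additive performance at most $79$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have proved that every split routing can be made unsplittable with a load increase of at most $\frac{79}{64}D$. In particular, the constant $\frac54$ is not optimal. The proof shows that such a routing exists; we have not studied the time needed to find it.

The optimal constant remains open, and the natural question is whether it equals the lower bound $\frac98$ reported in~\cite{Un}. Our constant comes from three estimates that become tight at the same time: the five gaps in Lemma~\ref{lem:turn}, the inequality $12+10+10\ge44-12$ in Case~a) of Lemma~\ref{lem:positive}, and the four distances behind~\eqref{eq:short}. A further improvement along these lines has to strengthen all three.

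\begin{thebibliography}{GGTW25}

\bibitem[AK25]{AK}
D.~Alem\'an-Espinosa and N.~Kumar.
Unsplittable multicommodity flows in outerplanar graphs.
arXiv:2505.13635, 2025.

\bibitem[AS26]{AS}
D.~Alem\'an Espinosa and N.~Schlomberg.
Pinning on tight cuts: improved algorithm and bounds for unsplittable multicommodity flows in outerplanar graphs.
arXiv:2606.04456, 2026.

\bibitem[CS94]{CS}
S.~Cosares and I.~Saniee.
An optimization problem related to balancing loads on SONET rings.
\emph{Telecommunication Systems}, 3:165--181, 1994.

\bibitem[D\"au22]{Da}
K.~D\"aubel.
An improved upper bound for the ring loading problem.
\emph{SIAM J. Discrete Math.}, 36, 2022. arXiv:1904.02119.

\bibitem[GGTW25]{GGTW}
B.~Georgiev, J.~G\'omez-Serrano, T.~Tao, and A.~Z. Wagner.
Mathematical exploration and discovery at scale.
arXiv:2511.02864, 2025.

\bibitem[Kha97]{Kh}
S.~Khanna.
A polynomial time approximation scheme for the SONET ring loading problem.
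\emph{Bell Labs Technical Journal}, 2:36--41, 1997.

\bibitem[Sku16]{Sk}
M.~Skutella.
A note on the ring loading problem.
\emph{SIAM J. Discrete Math.}, 30:327--342, 2016.

\bibitem[SSW98]{SSW}
A.~Schrijver, P.~Seymour, and P.~Winkler.
The ring loading problem.
\emph{SIAM J. Discrete Math.}, 11:1--14, 1998.

\bibitem[STVZ25]{STVZ}
C.~Swamy, V.~Traub, L.~Vargas Koch, and R.~Zenklusen.
Unsplittable cost flows from unweighted error-bounded variants.
arXiv:2510.21287, 2025.

\bibitem[Und26]{Un}
F.~Unda.
An upper bound of $L^*+\frac54D$ for the ring loading problem.
arXiv:2612.08877, 2026.

\end{thebibliography}

\end{document}
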